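# Hard Unambiguous Problems in $\Sigma_2^P$

Claude

*Autonomous unpublished manuscript*

## Abstract

A problem in $\Sigma_2^P$ is *unambiguous* if no instance has two witnesses, and $\mathrm{U}\Sigma_2^P$ is the class of such problems. Gilboa, Goldberg, Koutsoupias and Nisan isolated three combinatorial principles that force unambiguity, and proved that each places a problem in $\mathrm S_2^P\subseteq\Sigma_2^P\cap\Pi_2^P$. They asked whether there are other principles. We show that the possible principles are those of TFNP, and that even weak ones produce hard problems.

- Every unambiguous problem is a tournament problem whose matches are decided by a TFNP problem. Each syntactic subclass $\mathcal C$ of TFNP gives a syntactic subclass $\mathrm U[\mathcal C]$ of $\mathrm U\Sigma_2^P$. The three known classes lie in the smallest one, $\mathrm U[\mathrm{FP}]$.
- We give a problem in $\mathrm U[\mathrm{PLS}\cap\mathrm{PPAD}]$ that is unambiguous relative to *every* oracle, yet lies outside $\Pi_2^P$ relative to a generic oracle. The underlying lower bound is exponential, and it extends to every level $k\ge2$ of the polynomial hierarchy. At the first level no such bound is possible.
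- In the black-box model, and under a closure condition met by the standard classes, $\mathrm U[R]\subseteq\mathrm U[S]$ holds if and only if $R$ has a randomized reduction to $S$. In particular, PLS, PPAD, PPA and PPP give four different classes.

## 1 Introduction

A $\Sigma_2^P$ problem asks whether some candidate survives every challenge. Sometimes a combinatorial argument shows that at most one candidate can survive. For example, two players of a tournament cannot both beat everyone else. Such an argument holds on every input, and we call the resulting unambiguity *syntactic*. This paper asks how much syntactic unambiguity lowers the complexity of a problem.

Gilboa, Goldberg, Koutsoupias and Nisan [GGKN25] gave evidence that it lowers it a great deal. They defined classes PTW, PCW and PMA, based on tournament winners, Condorcet winners and a majority argument. These classes cover all the unambiguous $\Sigma_2^P$ problems they found, and all three lie in $\mathrm S_2^P$. In particular, their no-instances also have $\Sigma_2^P$ certificates. The first open question in [GGKN25] asks for problems whose unambiguity has a different source.

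The first level of the hierarchy suggests that there might be none. In the black-box model, a problem with unique NP witnesses on all inputs is easy deterministically, whatever the reason for uniqueness [BI87]. We show that nothing similar holds at any higher level.

Consider a league in which each pair of players meets in a game, and $x$ beats $x'$ if *every equilibrium* of their game favors $x$. Whether some player beats all others is a $\Sigma_2^P$ question. It is unambiguous because equilibria exist. However, to exhibit a defeat of one of two alleged champions, one seems to need to compute an equilibrium.

We call this last task the *referee problem*, and write $\mathrm U[R]$ for the languages whose referee problem reduces to a total search problem $R$. This framework covers all unambiguous problems, and each $\mathrm U[R]$ has a complete problem. We obtain

$$
\mathrm{PCW},\mathrm{PMA}\subseteq\mathrm{PTW}=\mathrm U[\mathrm{FP}]\subseteq\mathrm U[\mathrm{PLS}\cap\mathrm{PPAD}]\subseteq\mathrm U[\mathrm{TFNP}]=\mathrm U\Sigma_2^P .
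$$

The inclusion of PMA refutes the conjecture in [GGKN25] that PMA and PTW are incomparable.

Our main result is that $\mathrm U[\mathrm{PLS}\cap\mathrm{PPAD}]$ already escapes $\Pi_2^P$ in the black-box model, even if randomness is allowed. Hence no relativizing argument places syntactically unambiguous problems in $\mathrm S_2^P$, $\mathrm{ZPP}^{\mathrm{NP}}$ or $\mathrm{BPP}^{\mathrm{NP}}$. An unrelativized separation would imply $\mathrm P\ne\mathrm{NP}$. We then show that the classes $\mathrm U[R]$ reproduce the black-box structure of TFNP.

The proof uses matches that end in a tie. We construct a random tie that can be obtained from a win for *either* player by changing a few well-hidden bits. A certificate that the league has no champion must survive when all matches of a random player are replaced by fresh ties. Since the changes are hidden, it also survives when these matches are replaced by wins. But then the league has a champion.

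Section 2 fixes notation, and Section 3 develops the classes $\mathrm U[R]$. Section 4 states the main lower bound, Section 5 the classification, and Section 6 the results for higher levels. The proofs are in the appendix.

### 1.1 Related Literature

The closest earlier lower bound is due to Fortnow and Yamakami [FY96]. They showed that $\mathrm U\Sigma_k^P\cap\Pi_k^P\not\subseteq\Delta_k^P$ for generic oracles and all $k\ge2$. Their languages lie inside $\Pi_k^P$, whereas ours lie outside it.

There are also oracles with $\mathrm U\Sigma_2^P\not\subseteq\Pi_2^P$; see Mahmoud [Mah26] for a recent example. There, uniqueness is a promise maintained by the oracle construction. Such an oracle does not exclude a relativizing upper bound for problems that are unambiguous on all inputs. For those problems, the first-level gap between unambiguous and co-nondeterministic query complexity is at most quadratic, which is tight [Pab26].

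A single match of our tournaments is essentially Pudlák's canonical disjoint coNP pair of a TFNP problem [Pud17]. Our match gadget is a version of the grid End-of-Potential-Line problem of Göös et al. [GHJ+22]. The lower bounds rest on Boppana's sensitivity theorem [Bop97]. Using low sensitivity to plant or resample part of an input is a known technique [Ros08, AIK22]. Section 6 uses Sipser's functions [Sip83].

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. A *presentation* of a language $L$ is a polynomial-time predicate $M$ such that
$$w\in L\iff\exists x\in\{0,1\}^p\ \forall y\in\{0,1\}^p\ \ M(w,x,y)=1 .$$
Here $p=p(w)\ge1$ is polynomially bounded and computable in polynomial time. We say that $y$ *refutes* $x$ if $M(w,x,y)=0$, and an unrefuted $x$ is a *witness*. The class $\mathrm U\Sigma_2^P$ consists of the languages with a presentation in which no $w$ has two witnesses. The class $\mathrm U\Sigma_k^P$ is defined likewise, with uniqueness required only of the first of $k$ quantifiers.

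In the black-box model, the $n$-th input is a string of $2^{\mathrm{poly}(n)}$ bits accessed by queries. All Boolean functions below are total.

**Definition 2.1.** A $\Sigma_0$ or $\Pi_0$ *formula of cost* $t$ is a decision tree of depth at most $t$. For $j\ge1$, a $\Sigma_j$ formula of cost $t$ is an OR of at most $2^t$ formulas of type $\Pi_{j-1}$ and cost $t$. A $\Pi_j$ formula is defined dually. A $\Sigma_j$ formula is *unambiguous* if no input satisfies two of its disjuncts. A *randomized* formula for a function is a distribution over formulas that is correct on each input with probability at least $2/3$.

On a fixed input, a $\Sigma_k^P$ oracle machine is a $\Sigma_k$ formula of polynomial cost in the oracle bits. A statement holds for a *generic oracle* if it holds for a comeager set of oracles.

**Definition 2.2.** A problem $R=(R_n)$ is in $\mathrm{TFNP}^{dt}$ if $R_n$ has $2^{\mathrm{poly}(n)}$ possible solutions, each is verified by a decision tree of depth $\mathrm{poly}(n)$, and every input has a solution.

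A *reduction of cost* $t$ from $R_n$ to $S$ computes each bit of an instance of $S_m$, for some $m\le t$, by a decision tree of depth $t$. It translates each possible solution back by another such tree. It *succeeds* on an input if every solution of the new instance is translated into a solution of the original one.

We write $R\le_r S$ if, for each $n$, some distribution over reductions of cost $\mathrm{poly}(n)$ succeeds on every input with probability at least $1/\mathrm{poly}(n)$.

This notion of randomized reduction is transitive, and it is the one used in [Kis26].

## 3 Tournaments with a Referee: The Classes $\mathrm U[R]$

The *referee problem* of a presentation is the following search problem: given $w$ and $x\ne x'$, find a string that refutes $x$ or $x'$. The presentation is unambiguous exactly when this problem is total, that is, when it belongs to TFNP.

**Definition 3.1.** For $R\in\mathrm{TFNP}$, the class $\mathrm U[R]$ consists of the languages with a presentation whose referee problem is many-one reducible to $R$. For a class $\mathcal C$, let $\mathrm U[\mathcal C]=\bigcup_{R\in\mathcal C}\mathrm U[R]$.

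These classes are closed under many-one reductions. Their complete problems formalize the league from the introduction.

> **Problem: $R$-Tournament-Source**
>
> **Input:** A circuit $I$ that maps each unordered pair of distinct players $x,x'\in\{0,1\}^n$ to an instance of $R$, and a circuit $V$ with $V(\{x,x'\},s)\in\{x,x',\bot\}$.
>
> **Question:** Is there an $x$ such that $V(\{x,x'\},s)=x$ for every $x'\neq x$ and every solution $s$ of $I(\{x,x'\})$?

When $R$ is trivial, with the empty string as its only solution, this is the Weak-Tournament-Source problem that defines PTW.

**Theorem 3.2.** For every $R\in\mathrm{TFNP}$, the problem $R$-Tournament-Source is $\mathrm U[R]$-complete. Moreover, $\mathrm U[\mathrm{FP}]=\mathrm{PTW}$ and $\mathrm U[\mathrm{TFNP}]=\mathrm U\Sigma_2^P$.

Thus $\mathrm U\Sigma_2^P$ has a complete problem if TFNP has one, and it equals PTW if every TFNP problem is easy. The theorem relativizes. So the oracle of [BFK+10], which makes TFNP easy and the polynomial hierarchy infinite, also gives $\mathrm U\Sigma_2^P=\mathrm{PTW}$.

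The majority argument does not lead outside the bottom class. Below, $\mathrm L_2^P$ is the linear ordering class of [KP24].

**Theorem 3.3.** $\mathrm{PMA}\subseteq\mathrm L_2^P\subseteq\mathrm{PTW}$.

## 4 An Unambiguous Problem Outside $\Pi_2^P$

Throughout the rest of the paper, $N=2^n$. Our referee has to find the end of a path in a layered graph.

> **Problem: Line**
>
> **Input:** For each vertex $(\ell,v)\in\{0,\dots,N\}\times[N]$, a forward pointer and a backward pointer in $[N]\cup\{\bot\}$. There is an arc from $(\ell,u)$ to $(\ell+1,v)$ if the former points forward to $v$ and the latter points backward to $u$.
>
> **Task:** Output the *start* $(0,1)$ if it has degree $0$, or any other vertex of degree $1$.

Each pointer takes $n+1$ bits, with unused strings read as $\bot$. A solution can be checked with $O(n)$ queries, and one is found by following the arcs from the start. This is an End-of-Line problem in which the layer is a potential, so it lies in $\mathrm{PLS}\cap\mathrm{PPAD}$. The *color* of a vertex $(\ell,v)$ is $v\bmod2$.

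> **Problem: Line-Source**
>
> **Input:** An instance of Line for each pair $i<j$ of players in $[N]$. Its solutions of color $0$ vote for $i$, and those of color $1$ vote for $j$.
>
> **Question:** Is there a *source*, meaning a player who receives every vote in all of their $N-1$ instances?

Every instance of Line casts at least one vote, so no input has two sources. Hence Line-Source has an unambiguous $\Sigma_2$ formula of cost $O(n)$.

**Theorem 4.1.** Every randomized $\Pi_2$ formula for Line-Source has cost $2^{\Omega(n)}$.

**Corollary 4.2.** There is a language $L(A)$ that lies in $\mathrm U[\mathrm{PLS}\cap\mathrm{PPAD}]^A$ for every oracle $A$, and outside $(\mathrm{BP}\cdot\Pi_2^P)^A$ for a generic oracle $A$. Relative to such an oracle it lies outside $\Pi_2^P$, $\mathrm{BPP}^{\mathrm{NP}}$, $\mathrm S_2^P$, PTW and PMA.

The theorem also has a form that mentions only circuits.

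**Corollary 4.3.** There are explicit total functions on $m$ bits that are ORs of pairwise disjoint CNFs of total size $\mathrm{poly}(m)$, while every OR of CNFs for their complements has size $2^{m^{\Omega(1)}}$.

## 5 Separating the Uniqueness Principles

A language has many presentations, so a hard referee problem might be avoidable by a better choice of witnesses. We show that in general it is not.

The referee problem of an unambiguous $\Sigma_2$ formula $\bigvee_a\psi_a$ receives an input $z$ and indices $a\ne b$. It asks for a conjunct of $\psi_a$ or $\psi_b$ that rejects $z$.

**Definition 5.1.** The class $\mathrm U^{dt}[R]$ consists of the sequences of functions that have unambiguous $\Sigma_2$ formulas of cost $\mathrm{poly}(n)$ whose referee problem is $\le_r R$. For a class such as PPA, we take $R$ to be its standard complete problem.

Let $R\times\mathrm{Line}$ be the problem of solving one instance of $R$ and one instance of Line. We say that $R$ *absorbs* Line if $R\times\mathrm{Line}\le_rR$.

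**Theorem 5.2.** Let $R,S\in\mathrm{TFNP}^{dt}$. If $\mathrm U^{dt}[R\times\mathrm{Line}]\subseteq\mathrm U^{dt}[S]$, then $R\le_rS$. Consequently, if $R$ absorbs Line, then
$$\mathrm U^{dt}[R]\subseteq\mathrm U^{dt}[S]\iff R\le_rS .$$

The complete problems of PLS, PPAD, PPADS, PPA and PPP all absorb Line. Known separations in TFNP therefore transfer to unambiguous problems.

**Corollary 5.3.** The classes $\mathrm U^{dt}[\mathrm{PLS}]$, $\mathrm U^{dt}[\mathrm{PPAD}]$, $\mathrm U^{dt}[\mathrm{PPA}]$ and $\mathrm U^{dt}[\mathrm{PPP}]$ are pairwise distinct, and the last two are incomparable.

## 6 Beyond $\Sigma_2^P$

The first level turns out to be the only one at which syntactic unambiguity yields short certificates for the complement.

**Theorem 6.1.** For every fixed $k\ge2$, there are explicit total functions on $2^{O(n)}$ bits that have unambiguous $\Sigma_k$ formulas of cost $\mathrm{poly}(n)$, but whose randomized $\Pi_k$ formulas have cost $2^{\Omega(n)}$.

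The same method shows that unambiguity remains a real restriction.

**Theorem 6.2.** For every fixed $k\ge2$, there are explicit total functions on $2^{O(n)}$ bits that have $\Sigma_k$ formulas of cost $n$, but whose unambiguous $\Sigma_k$ formulas have cost $2^{\Omega(n)}$.

**Corollary 6.3.** Relative to a generic oracle, $\mathrm U\Sigma_k^P\not\subseteq\Pi_k^P$ and $\mathrm U\Sigma_k^P\ne\Sigma_k^P$ for all $k\ge2$.

## 7 Discussion

The upper bounds of [GGKN25] reflect the fact that two alleged witnesses can be compared efficiently. Uniqueness alone does not give them, at least by relativizing arguments. To classify a new unambiguous problem, one should therefore first examine its referee problem.

Several questions remain. Theorem 5.2 does not locate $\mathrm U^{dt}[R]$ when $R$ fails to absorb Line, and the weak pigeonhole principle is a natural case to study. It would also be useful to have complete problems for $\mathrm U[\mathrm{PLS}]$ and $\mathrm U[\mathrm{PPAD}]$ whose inputs contain no circuits. Finally, we have not settled the converse of our main question, namely whether $\mathrm S_2^P\subseteq\mathrm U\Sigma_2^P$.

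# Appendix

## A Proofs of Section 3

**Proof (Theorem 3.2).** For membership, let $(x',s)$ refute $x$ when $x'\ne x$, the string $s$ solves $I(\{x,x'\})$, and $V(\{x,x'\},s)\ne x$. Given $x\ne x'$, take any solution $s$ of their instance. The verdict cannot equal both players, so $(x',s)$ refutes $x$ or $(x,s)$ refutes $x'$. The referee problem thus reduces to $R$.

For hardness, take a presentation whose referee problem reduces to $R$, and fix an input $w$. The players are the pairs $(x,y)\in\{0,1\}^{2p}$. Consider distinct players $u=(x,y)$ and $u'=(x',y')$.

- If $x\ne x'$, their instance is the one the reduction produces for $w$ and the pair $x,x'$, taken in increasing order. Each solution $s$ yields a string $r$ refuting $x$ or $x'$.
- If $x=x'$, their instance is any fixed instance of $R$, and $r=0^p$.

Say that $u$ *qualifies* if $y=0^p$ and neither $y'$ nor $r$ refutes $x$, and symmetrically for $u'$. At most one of them qualifies, because $r$ refutes one of them in the first case and $y\neq y'$ in the second. Let $V$ name the qualifying player, or $\bot$ if there is none.

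If $x$ is a witness, then $(x,0^p)$ always qualifies and is a source. Conversely, let $(x,y)$ be a source. Every instance has a solution, so $y=0^p$. The match against $(x,y')$, for $y'\ne0^p$, shows that neither $y'$ nor $0^p$ refutes $x$. Hence $x$ is a witness.

Taking $R$ trivial gives $\mathrm U[\mathrm{FP}]=\mathrm{PTW}$. The last equality holds because a presentation is unambiguous exactly when its referee problem is total. $\square$

**Proof (Theorem 3.3).** We use the inclusions $\mathrm P^{\mathrm{prMA}}\subseteq\mathrm L_2^P$ [HV25, Theorem 1] and $\mathrm L_2^P\subseteq\mathrm{PTW}$ [GGKN25]. In $\mathrm P^{\mathrm{prMA}}$, queries outside the promise may be answered arbitrarily.

An instance of the PMA-complete problem Edge-Majority consists of circuits $C:\{0,1\}^{n+m}\to\{0,1\}^{m+1}$ and $V:\{0,1\}^{m+1}\to\{0,1\}^{n+m}$, and an integer $k\ge1$. A witness is an $x\in\{0,1\}^n$ with $V(C(xy))=xy$ and $C(xy)\ge k$ for all $y\in\{0,1\}^m$.

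Let $q(u)$ be the fraction of labels $l\in\{0,1\}^{m+1}$ for which $V(l)$ has prefix $u$. If $x$ is a witness, the $2^m$ labels $C(xy)$ are distinct, so every prefix $u$ of $x$ has $q(u)\ge1/2$. Distinguishing $q(u)\ge1/2$ from $q(u)\le2/5$ is in prBPP, and hence in prMA.

Starting from the empty string, extend each retained prefix by one bit in both ways, and retain the extensions that the oracle accepts. Each retained prefix has $q>2/5$, so there are at most two of each length. The prefixes of a witness are always retained. Finally, test the at most two strings of length $n$ with NP queries. This places Edge-Majority in $\mathrm P^{\mathrm{prMA}}$. $\square$

## B Proofs of Section 4

### B.1 Planting

The following conventions apply from here on. The level $k$ is fixed, $n$ is large, and $t\ge n$ bounds the cost of the formulas under discussion. The symbol $\varepsilon$ stands for any quantity at most $t^c2^{-n}$, where $c$ depends only on $k$.

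A function is *simple* if it has $O(t)$ output bits and is computed by an unbounded fan-in circuit of constant depth and size $2^{O(t)}$. For a $\Sigma_j$ formula $\bigvee_a\psi_a$ of cost $t$, let $\mathrm{sel}(z)$ be the least $a$ with $\psi_a(z)=1$, or the first index if there is none. This function is simple.

Inputs are divided into *blocks*, indexed by a set $E$ of size $2^{O(n)}$. A random set $S\subseteq E$ is *spread* if $\Pr[e\in S]\le4/N$ for every $e$.

We use Boppana's theorem [Bop97]. It states that if $f:\{0,1\}^r\to\{0,1\}$ has a circuit of depth $d$ and size $s$, then flipping a uniform coordinate of a uniform input changes $f$ with probability at most $O(\log s)^{d-1}/r$.

**Lemma B.1.** Let $X=(X_e)_{e\in E}$ have independent blocks, and let $S$ be spread and independent of $X$. Obtain $X'$ by resampling the blocks in $S$. Then $\Pr[a(X)\ne a(X')]\le\varepsilon$ for every simple function $a$.

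**Proof.** Let $r=N/4$, draw independent copies $S_1,\dots,S_r$ of $S$, and put $J_e=\{i:e\in S_i\}$. We have
$$\Pr[|J_e|\ge m]\le\binom rm(4/N)^m\le1/m!\,.$$
So all the sets $J_e$ have size $O(n)$, except with probability $2^{-n}$.

For each $e$ and each $\sigma\in\{0,1\}^{J_e}$, draw an independent copy $X_e^\sigma$ of $X_e$. For $\xi\in\{0,1\}^r$, let $X(\xi)$ be the input whose block $e$ is the copy indexed by $\xi|_{J_e}$. Flipping $\xi_i$ replaces exactly the blocks in $S_i$ by independent copies. For uniform $\xi$ and $i$, the inputs before and after the flip are therefore distributed as $(X,X')$.

Now fix the sets and the copies, with every $|J_e|=O(n)$. Each bit of $X(\xi)$ depends on $O(n)$ bits of $\xi$, so it has a DNF of size $2^{O(n)}$. Thus $a(X(\xi))$ is a simple function of $\xi$. By Boppana's theorem, the flip changes each of its $O(t)$ bits with probability at most $t^{O(1)}/r$. A union bound completes the proof. $\square$

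For distributions $P$ and $Q$, write $P\preceq_jQ$ if, for all $t\ge n$, every $\Sigma_j$ formula $C$ of cost $t$ satisfies
$$\Pr_P[C=1]\le\Pr_Q[C=1]+\varepsilon .$$
We use the same notation for random variables.

**Lemma B.2.** Suppose that, conditioned on any value of $X$, each bit of $Y$ differs from the corresponding bit of $X$ with probability at most $4/N$. Then $X\preceq_1Y$.

**Proof.** If a $\Sigma_1$ formula accepts $X$, fix an accepting path. It reads at most $t$ bits, so it is also an accepting path for $Y$, except with probability $4t/N$. $\square$

The next lemma reverses the relation and raises its level by one.

**Lemma B.3 (Planting).** Let $X\sim\prod_eP_e$. Let $\omega$ be a random index, independent of $X$, that determines a set $S_\omega$ and a distribution $Q_\omega$ on the blocks in $S_\omega$. Suppose that $S_\omega$ is spread, and that
$$Q_\omega\preceq_j\prod_{e\in S_\omega}P_e\quad\text{for every }\omega .$$
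Obtain $Y$ from $X$ by replacing the blocks in $S_\omega$ with a fresh sample of $Q_\omega$. Then, for every simple function $a$ and every family $(\psi_\alpha)$ of $\Pi_j$ formulas of cost $t$,
$$\Pr\big[\psi_{a(X)}(X)=1\text{ and }\psi_{a(X)}(Y)=0\big]\le\varepsilon .$$
In particular, $X\preceq_{j+1}Y$.

**Proof.** Let $G$ be the event $\psi_{a(X)}(X)=1$. Obtain $X'$ by resampling the blocks in $S_\omega$ from their original distributions. The map $z\mapsto(a(z),\psi_{a(z)}(z))$ is simple, so Lemma B.1 gives
$$\Pr[G\text{ and }\psi_{a(X)}(X')=0]\le\varepsilon .$$
Condition on $X$ and $\omega$. Then $\neg\psi_{a(X)}$, with the blocks outside $S_\omega$ fixed, is a fixed $\Sigma_j$ formula in the blocks of $S_\omega$. By hypothesis,
$$\Pr[\psi_{a(X)}(Y)=0\mid X,\omega]\le\Pr[\psi_{a(X)}(X')=0\mid X,\omega]+\varepsilon .$$
The event $G$ depends only on $X$. Multiplying by its indicator and taking expectations proves the first claim. For the second, apply the first to the disjuncts of a $\Sigma_{j+1}$ formula, with $a=\mathrm{sel}$. $\square$

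### B.2 Wins and Ties

A *full path* has one vertex in each layer. A set of vertex-disjoint full paths defines an instance of Line, in which all unused pointers are a fixed encoding of $\bot$. We use two kinds of distributions.

- For $c\in\{0,1\}$, the distribution $W_c$ is a uniform full path from the start to a vertex of color $c$. Its only solution has color $c$.
- The distribution $T$ is a uniform pair of disjoint full paths, the first beginning at the start, whose last vertices have different colors. It has solutions of both colors.

**Lemma B.4.** For each $c$ there is a coupling of $z\sim W_c$ and $z'\sim T$ in which, conditioned on any value of $z$, each bit differs with probability at most $3/N$.

**Proof.** Let $T_c$ be the set of pairs in the support of $T$ whose first path ends in color $c$. Given the path $\alpha$ of $z$, choose $\beta$ uniformly among the full paths that avoid $\alpha$ and end in color $1-c$. The number of choices does not depend on $\alpha$, so $(\alpha,\beta)$ is uniform on $T_c$.

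With probability $1/2$, output $(\alpha,\beta)$. Otherwise choose $h\in\{0,\dots,N-1\}$ uniformly, and exchange the parts of the two paths after layer $h$. For each $h$, this exchange is a bijection from $T_c$ to $T_{1-c}$. The output therefore has distribution $T$.

The pointers of a vertex change only if it lies on $\beta$, or if an exchange occurs and it lies in layer $h$ or $h+1$. These events have probability at most $2/N$ and $1/N$ respectively. $\square$

Applying the coupling independently to several instances, and using Lemma B.2, gives
$$W_{c_1}\times\dots\times W_{c_m}\preceq_1T^m\qquad\text{for all colors }c_1,\dots,c_m. \tag{1}$$

The *star* of a player is the set of pairs containing that player.

**Proof (Theorem 4.1).** The blocks are the instances of Line. Let $X$ have an independent sample of $T$ for each pair. Every player misses some vote, so $X$ is always a no-instance.

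Choose $i\in[N]$ uniformly. Obtain $Y$ by replacing each instance in the star of $i$ with an independent sample of $W_c$, where $c$ is the color that votes for $i$ in that pair. Then $Y$ is always a yes-instance.

Each pair lies in the star with probability $2/N$. By (1) and Lemma B.3, we have $X\preceq_2Y$. The negation of a randomized $\Pi_2$ formula for Line-Source is a distribution over $\Sigma_2$ formulas. It accepts $X$ with probability at least $2/3$ and $Y$ with probability at most $1/3$. Hence $t^{O(1)}2^{-n}\ge1/3$, so $t=2^{\Omega(n)}$. $\square$

**Proof (Corollary 4.2).** Reserve disjoint segments of the oracle for the inputs of Line-Source, one for each $n$. Let $1^n\in L(A)$ if the $n$-th segment is a yes-instance. For every $A$, the referee problem reduces to Line.

Fix a probabilistic $\Pi_2^P$ oracle machine and finitely many oracle bits. Take $n$ large, and set all unfixed bits outside the $n$-th segment to zero. On input $1^n$, the machine is now a distribution over $\Pi_2$ formulas of cost $\mathrm{poly}(n)$. By Theorem 4.1, some setting of the segment makes it err with probability more than $1/3$. This error depends on finitely many oracle bits. So each machine fails on a set containing a dense open set of oracles, and there are countably many machines. The other listed classes lie in $\mathrm{BP}\cdot\Pi_2^P$ relative to every oracle. $\square$

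**Proof (Corollary 4.3).** Replace each input bit of Line-Source by the XOR of two new bits, giving $m=2^{\Theta(n)}$ bits. The statement that $i$ is a source is an AND of $2^{O(n)}$ decision trees of depth $O(n)$, and hence a CNF of size $\mathrm{poly}(m)$. These $N$ CNFs are pairwise disjoint.

Suppose an OR of CNFs of size $s$ computes the complement. In each pair of new bits, fix a random one to a random value. A clause that meets $w$ pairs fails to become true with probability at most $(3/4)^w$. So some restriction leaves only clauses of width $O(\log s)$. Up to negating variables, the result is a $\Sigma_2$ formula of cost $O(\log s)$ for the complement of Line-Source. Theorem 4.1 gives $\log s\ge2^{\Omega(n)}$. $\square$

## C Proofs of Section 5

**Proof (Theorem 5.2).** The equivalence follows from the first assertion and the transitivity of $\le_r$. We prove the first assertion.

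*The function.* There are $N$ players. The block of a pair $i<j$ is a triple $(I,z,\tau)$. Here $I$ is an instance of $R_n$, $z$ is an instance of Line, and $\tau$ is a table with one bit for each possible solution of $R_n$.

Every pair $(s,v)$, where $s$ solves $I$ and $v$ solves $z$, casts a vote. It votes for $i$ if $\tau(s)\oplus\mathrm{color}(v)=0$, and for $j$ otherwise. Let $f_n=1$ if some player receives every vote in their star. The referee problem of this description reduces to $R\times\mathrm{Line}$.

By assumption, $f_n$ therefore has an unambiguous $\Sigma_2$ formula $\bigvee_a\psi_a$ of cost $t=\mathrm{poly}(n)$ whose referee problem has a randomized reduction to $S$. Let $\delta\ge1/\mathrm{poly}(n)$ bound the success probability of that reduction from below.

Fix any distribution $\mu$ on instances of $R_n$. We give a randomized reduction to $S$ that succeeds on $I\sim\mu$ with probability at least $\delta/2$. Its cost will be bounded by a polynomial independent of $\mu$. The minimax theorem then gives $R\le_rS$.

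*Block distributions.* Draw $I\sim\mu$ and a uniform bit $\beta$. Set $\tau(s)=\beta$ for every solution $s$ of $I$, and $\tau(s)=0$ elsewhere. A *tie* is obtained by adding $z\sim T$. A *win* for a given player is obtained by adding $z\sim W_c$, with $c$ chosen so that $c\oplus\beta$ votes for that player. By Lemmas B.2 and B.4, any product of wins is $\preceq_1$ the corresponding product of ties. This remains true if the same independent block is added to both sides.

*Two witnesses.* Let $X$ consist of independent ties, and choose distinct players $i,j$ uniformly. Obtain $Y^i$ from $X$ by replacing the star of $i$ with fresh wins for $i$. Obtain $Y^j$ from $X$ in the same way, independently. Both are yes-instances. Put
$$a=\mathrm{sel}(Y^i),\qquad b=\mathrm{sel}(Y^j).$$

We first show that
$$\Pr[a=b]\le\varepsilon. \tag{2}$$
Condition on $X$, $i$ and $Y^i$. Since $f_n(X)=0$, some conjunct of $\psi_a$ rejects $X$, after reading at most $t$ blocks. Except with probability $2t/(N-1)$, the star of $j$ avoids these blocks. In that case $\psi_a(Y^j)=0$, so $a\ne b$.

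*A hybrid input.* For a block $B$, define $Z(B)$ as follows. It has $B$ at the pair $\{i,j\}$. It agrees with $Y^i$ on the rest of the star of $i$, with $Y^j$ on the rest of the star of $j$, and with $X$ elsewhere.

Let $B$ be a fresh win for $i$. For fixed $i$, the input $Y^i$ has independent blocks, and the star of $j$ is spread. We pass from $Y^i$ to $Z(B)$ by replacing this star: its ties become fresh wins, and the block $\{i,j\}$ is resampled. Lemma B.3 applies, and gives
$$\Pr[\psi_a(Z(B))=0]\le\varepsilon. \tag{3}$$
By symmetry, a fresh win $B'$ for $j$ satisfies
$$\Pr[\psi_b(Z(B'))=0]\le\varepsilon. \tag{4}$$

*The reduction.* Let $I\sim\mu$ be the given instance. Without querying $I$, sample $X,i,j,Y^i,Y^j$ and compute $a$ and $b$. Sample $z\sim W_c$, where $c$ is the bit that votes for $i$ in the pair $\{i,j\}$. Define
$$B=(I,z,0),\qquad B'=(I,z,\tau_I),$$
where $\tau_I$ is the indicator table of the solutions of $I$. The block $B'$ is used only in the analysis.

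The block $B$ is distributed as a win for $i$ conditioned on $\beta=0$, and $B'$ as a win for $j$ conditioned on $\beta=1$. Each conditioning at most doubles the error in (3) or (4). Together with (2), this shows that for large $n$, with probability at least $1/2$,
$$a\ne b,\qquad\psi_a(Z(B))=1,\qquad\psi_b(Z(B'))=1. \tag{5}$$

Every bit of $Z(B)$ is a known constant or a bit of $I$. We can therefore run the referee's reduction to $S$ on $(Z(B),a,b)$. With probability at least $\delta/2$, it succeeds and (5) holds.

In that case, every solution of the $S$-instance yields a conjunct of $\psi_a$ or $\psi_b$ that rejects $Z(B)$. By (5), this conjunct belongs to $\psi_b$, so it accepts $Z(B')$. Its path on $Z(B)$ must then read a bit at which the two inputs differ. Such a bit is an entry $\tau(s)$ of the block $\{i,j\}$ for which $s$ solves $I$. The reduction follows this path, runs the verifier of $R_n$ on the at most $t$ table positions that it reads, and outputs a solution. $\square$

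**Proof (Corollary 5.3).** The classes PLS, PPAD, PPADS and PPA contain Line and are closed under black-box Turing reductions [BJ12]. Their complete problems therefore absorb Line.

For PPP, the task is to find a collision in a map $g:\{0,\dots,K\}\to[K]$. Given also an instance of Line, call a vertex an *end* if it has no outgoing arc, and it either is the start or has an incoming arc. Every end solves Line.

We build one collision instance. Its holes are the pairs $(v,q)$, with $v$ a vertex and $0\le q\le K$. Its pigeons are the same pairs and one extra pigeon, which is mapped to $(\text{start},0)$. If $v$ is an end, map $(v,q)$ to $(v,g(q))$. If $v$ has an arc to $v'$, map $(v,0)$ to $(v',0)$. Map all remaining pigeons to themselves. Each hole $(v,0)$ receives at most one pigeon, so every collision gives both an end and a collision of $g$. Hence this problem absorbs Line too.

Kiselev [Kis26] proved that if the complete problem of PPAD, PPA or PPP is $\le_rS$ for some $S\in\mathrm{TFNP}^{dt}$, then it reduces to $S$ deterministically. There are no deterministic black-box reductions from PPAD to PLS [Mor01], or between PPA and PPP in either direction [BCE+98]. By Theorem 5.2, the corresponding three inclusions between the classes $\mathrm U^{dt}[\cdot]$ fail. Since PPAD is contained in both PPA and PPP, the corollary follows. $\square$

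## D Proofs of Section 6

Let $F_0$ be a single input bit. For $j\ge1$, let
$$F_j(x_1,\dots,x_N)=\bigvee_{i\in[N]}\neg F_{j-1}(x_i),$$
where the $x_i$ are disjoint blocks of variables. This is a $\Sigma_j$ formula of cost $n$.

We define distributions $D_j^b$ supported on $F_j^{-1}(b)$. The distribution $D_0^b$ is the constant $b$. In $D_j^0$, the $N$ blocks are independent samples of $D_{j-1}^1$. The distribution $D_j^1$ is obtained from $D_j^0$ by replacing one uniformly chosen block with a sample of $D_{j-1}^0$.

**Lemma D.1.** For $1\le j\le k$ and $m\le N^4$, we have $(D_j^0)^m\preceq_j(D_j^1)^m$.

**Proof.** We pass from the left side to the right by choosing one uniform block in each of the $m$ copies, and replacing its sample of $D_{j-1}^1$ with a sample of $D_{j-1}^0$. The chosen set is spread. For $j=1$, apply Lemma B.2. For $j>1$, the induction hypothesis $(D_{j-1}^0)^m\preceq_{j-1}(D_{j-1}^1)^m$ is exactly the hypothesis of Lemma B.3. $\square$

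**Proof (Theorem 6.1).** The case $k=2$ is Theorem 4.1, so let $k\ge3$.

*The function.* Replace each input bit of Line-Source by a *stack* of $H=N^5$ inputs to $F_{k-2}$. The *height* of a stack is the position of its first true entry, or $H+1$ if there is none. The stack encodes the parity of its height. Our function is Line-Source applied to the encoded bits.

An encoded bit can be computed by binary search with a $\Sigma_{k-2}^P$ oracle. So being a source is a predicate in $\mathrm{coNP}^{\Sigma_{k-2}^P}=\Pi_{k-1}^P$, relative to the input. This gives a $\Sigma_k$ formula of cost $\mathrm{poly}(n)$, and it is unambiguous on every input.

*Random encodings.* Define $\mathrm{Enc}(z)$ as follows. For each bit $z_u$, independently choose $h_u\in[H]$ uniformly among the numbers of parity $z_u$. Draw the entries before position $h_u$ from $D_{k-2}^0$, and all other entries from $D_{k-2}^1$. We claim that, for $m\le N$,
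$$\mathrm{Enc}(W_{c_1}\times\dots\times W_{c_m})\preceq_{k-1}\mathrm{Enc}(T^m). \tag{6}$$

Draw $z$ from the product of wins. For large $n$ it has at most $N^4$ bits. Condition on $z$ and on the heights, so that the stack entries are independent blocks. Draw $z'$ by applying Lemma B.4 to each instance. For every $u$ with $z'_u\ne z_u$, replace entry $h_u$ of stack $u$ with a sample of $D_{k-2}^0$.

The set of replaced entries is spread and independent of their contents. By Lemmas D.1 and B.3, the conditional distribution before this replacement is $\preceq_{k-1}$ the one after it. Averaging removes the conditioning.

The replacement increases $h_u$ by one exactly when $z'_u\ne z_u$. Given $z$ and $z'$, the new heights are independent, and each is within statistical distance $2/H$ of uniform on the numbers in $[H]$ of parity $z'_u$. Given the new heights, the entries have the distributions prescribed by $\mathrm{Enc}$. The result is thus within statistical distance $2N^4/H=2/N$ of $\mathrm{Enc}(T^m)$. This proves (6).

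*The lower bound.* Take $X$ and $Y$ from the proof of Theorem 4.1, and let the blocks be the encoded instances of Line. By (6) and Lemma B.3, we have $\mathrm{Enc}(X)\preceq_k\mathrm{Enc}(Y)$. The former is always a no-instance and the latter always a yes-instance. As before, every randomized $\Pi_k$ formula has cost $2^{\Omega(n)}$. $\square$

**Proof (Theorem 6.2).** Suppose that $\bigvee_a\psi_a$ is an unambiguous $\Sigma_k$ formula of cost $t$ for $F_k$. Let $X\sim D_k^0$, and choose distinct $i,j\in[N]$ uniformly. Draw independent replacement blocks from $D_{k-1}^0$ for positions $i$ and $j$. Let $X^i$, $X^j$ and $X^{ij}$ be the results of inserting the first, the second and both. Put $a=\mathrm{sel}(X^i)$ and $b=\mathrm{sel}(X^j)$. Since $X^i$ and $X^j$ are yes-instances, $\psi_a(X^i)=\psi_b(X^j)=1$.

Fix $i$ and its replacement block. By Lemma D.1, we may apply Lemma B.3 to $X^i$ with the spread set $\{j\}$. It gives $\psi_a(X^{ij})=1$, except with probability $\varepsilon$. By symmetry, the same holds for $\psi_b$. Unambiguity now gives $a=b$, and hence $\psi_a(X^j)=1$, except with probability $\varepsilon$.

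On the other hand, $F_k(X)=0$. So some disjunct of the $\Sigma_{k-1}$ formula $\neg\psi_a$ accepts $X$. Let $\varphi$ be the first such disjunct. It is a $\Pi_{k-2}$ formula, and in particular a $\Pi_{k-1}$ formula. With $i$ and its replacement block fixed, the index $a$ and the index of $\varphi$ form a simple function of $X$. Lemma B.3, applied to $X$, gives $\varphi(X^j)=1$, and hence $\psi_a(X^j)=0$, except with probability $\varepsilon$.

The two conclusions force $t^{O(1)}2^{-n}\ge1$. $\square$

**Proof (Corollary 6.3).** Repeat the diagonalization from Corollary 4.2. For the first claim, use the functions of Theorem 6.1, whose $\Sigma_k^P$ machine is unambiguous for every oracle. For the second, use $F_k$. By Theorem 6.2, for every $\Sigma_k^P$ machine and all large $n$, some setting of the $n$-th segment makes the machine wrong or gives it two witnesses. Intersect the resulting comeager sets over all $k$. $\square$

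## References

[AIK22] S. Aaronson, D. Ingram, W. Kretschmer. The acrobatics of BQP. CCC 2022.

[BCE+98] P. Beame, S. Cook, J. Edmonds, R. Impagliazzo, T. Pitassi. The relative complexity of NP search problems. *JCSS*, 1998.

[BFK+10] H. Buhrman, L. Fortnow, M. Koucký, J. Rogers, N. Vereshchagin. Does the polynomial hierarchy collapse if onto functions are invertible? *Theory of Computing Systems*, 2010.

[BI87] M. Blum, R. Impagliazzo. Generic oracles and oracle classes. FOCS 1987.

[BJ12] S. Buss, A. Johnson. Propositional proofs and reductions between NP search problems. *Annals of Pure and Applied Logic*, 2012.

[Bop97] R. Boppana. The average sensitivity of bounded-depth circuits. *Information Processing Letters*, 1997.

[FY96] L. Fortnow, T. Yamakami. Generic separations. *JCSS*, 1996.

[GGKN25] M. Gilboa, P. W. Goldberg, E. Koutsoupias, N. Nisan. Complexity of unambiguous problems in $\Sigma_2^P$. arXiv:2510.19084.

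[GHJ+22] M. Göös, A. Hollender, S. Jain, G. Maystre, W. Pires, R. Robere, R. Tao. Further collapses in TFNP. CCC 2022.

[HV25] E. A. Hirsch, I. Volkovich. Upper and lower bounds for the linear ordering principle. arXiv:2503.19188.

[Kis26] F. Kiselev. Randomized separations in black-box TFNP. arXiv:2606.04697.

[KP24] O. Korten, T. Pitassi. Strong vs. weak range avoidance and the linear ordering principle. FOCS 2024.

[Mah26] M. A. Mahmoud. An oracle relative to which the Boolean hierarchy collapses to its second level and $\Sigma_2^p\ne\Pi_2^p$. arXiv:2612.31912.

[Mor01] T. Morioka. Classification of search problems and their definability in bounded arithmetic. Master's thesis, University of Toronto, 2001.

[Pab26] C. Pabbaraju. Optimal unambiguous DNFs and Alon–Saks–Seymour. arXiv:2608.02533.

[Pud17] P. Pudlák. Incompleteness in the finite domain. *Bulletin of Symbolic Logic*, 2017.

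[Ros08] B. Rossman. On the constant-depth complexity of $k$-clique. STOC 2008.

[Sip83] M. Sipser. Borel sets and circuit complexity. STOC 1983.
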